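\documentclass[10pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[plainpages=false]{hyperref}

\theoremstyle{plain}
\newtheorem{thmi}{Theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{\mathsf{dist}}

\begin{document}

\title[Quasi-isometry invariance of fire containment]{A Short Proof of the Quasi-isometry Invariance of Fire Containment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof of a theorem of Dyer, Mart\'inez-Pedroza and Thorne on Hartnell's firefighter problem: among graphs of bounded degree, the $\{f_n\}$-containment property is invariant under quasi-isometry, up to asymptotic equivalence of the sequence $\{f_n\}$. We pull a strategy back along a single map and compare the two fires by an induction that examines one edge. The argument applies unchanged to regular maps, and the graph carrying the given strategy need only be locally finite.
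\end{abstract}

\maketitle

\section*{Introduction}

In Hartnell's firefighter problem, finitely many vertices of a graph are set on fire. On turn $n$ the player may protect up to $f_n$ vertices that are not burning, and the fire then advances one edge in every unprotected direction. Neither burning nor protection is ever undone. If the player can bring every such fire to a halt, the graph has the \emph{$\{f_n\}$-containment property}; if this holds for a sequence of order $O(n^d)$, it has the \emph{$O(n^d)$-containment property}. Formal definitions are in Section~\ref{sec:preliminaries}, and~\cite{FM09} surveys the early literature.

Dyer, Mart\'inez-Pedroza and Thorne showed that these properties depend only on the large-scale geometry of the graph. The following statement is their main result, \cite[Theorems 8 and 4.4]{DMT17}.

\begin{thmi}[Theorem~\ref{thm:qi}]\label{thmi:qi}
Let $G$ and $H$ be quasi-isometric graphs of bounded degree. If $G$ has the $\{f_n\}$-containment property for a non-decreasing sequence $\{f_n\}$, then $H$ has the $\{b_n\}$-containment property for a sequence $\{b_n\}$ asymptotically equivalent to $\{f_n\}$. If $G$ has the $O(n^d)$-containment property, then so does $H$.
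\end{thmi}

The proof in~\cite{DMT17} first passes to an auxiliary game in which the fire crosses several edges per turn, and it enlarges the initial fires to balls. The strategy is then sent from $G$ to $H$ by a quasi-isometry, and the fire is sent back by a quasi-inverse. The key step, \cite[Lemma 4.5]{DMT17}, follows an entire path from the center of the fire to a burning vertex. Supposing that the image of this path meets a protected vertex, it selects a suitable one, returns to the turn on which that vertex was protected, and obtains a contradiction by strong induction. Mart\'inez-Pedroza and Prytu{\l}a~\cite[Section 4]{MPP} reproduce this argument in their work on the fire retaining property. We know of no other proof of Theorem~\ref{thmi:qi}.

Our proof uses one map $\psi\colon H\to G$, and only two facts about it. Adjacent vertices have images at distance at most $c$, and each open ball of radius $c$ has at most $M$ vertices in its preimage. We call such a map \emph{$(c,M)$-regular}. For graphs of bounded degree these are, up to the choice of constants, the regular maps of Benjamini, Schramm and Tim\'ar~\cite{BST12}. Theorem~\ref{thmi:qi} is a quick consequence of the next statement.

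\begin{thmi}[Theorem~\ref{thm:regular}]\label{thmi:regular}
Let $\psi\colon H\to G$ be a $(c,M)$-regular map between locally finite graphs. If $G$ has the $\{f_n\}$-containment property, then $H$ has the $\{b_n\}$-containment property for
$b_n=M(f_{c(n-1)+1}+\cdots+f_{cn})$.
\end{thmi}

The idea is to play $c$ turns in $G$ for each turn in $H$, and to protect a vertex of $H$, unless it is already burning, as soon as something near its image is protected in $G$. At the moment when a vertex $h$ catches fire from a neighbor $h'$, nothing near $\psi h$ can have been protected, for otherwise $h$ would have been protected too. So the fire in $G$ has a clear path from $\psi h'$ to $\psi h$.

Grouping turns into blocks, thickening the protected sets, and showing that $\psi$ carries one fire into the other are all ideas from~\cite{DMT17}. What we add is to define the new strategy by taking preimages under $\psi$, and to examine a vertex only on the turn when it catches fire. This removes the auxiliary game, the enlargement of the fires, the comparison between a map and its quasi-inverse, and the analysis of long paths.

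\subsection*{Connection with geometric group theory.}
Theorem~\ref{thmi:qi} makes containment an invariant of finitely generated groups. This invariant was related to growth by Mart\'inez-Pedroza~\cite{MP17}, by Lehner~\cite{Le19}, and by Amir, Baldasso and Kozma~\cite{ABK20}. Theorem~\ref{thmi:regular} handles changes of generating set and passage to subgroups at once; see Corollary~\ref{cor:groups}.

\subsection*{Outline.}
Section~\ref{sec:preliminaries} contains the definitions. Both theorems are proved in Section~\ref{sec:qi}, without appeal to any earlier result. Section~\ref{sec:groups} records the consequence for groups.

\section{Containment properties and quasi-isometries, preliminaries}\label{sec:preliminaries}

As in~\cite{DMT17}, graphs are undirected and locally finite. A map between graphs means a map between their vertex sets. We write $\dist_G$ for the shortest-path distance in $G$, and $B_G(X,r)$ for the set of vertices within distance $r$ of some vertex of $X$. Connectedness is not needed, provided that distances may take the value $\infty$.

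\begin{definition}\label{def:game}
Let $\{f_n\}_{n\geq1}$ be a sequence of non-negative integers, and let $X_0$ be a finite set of vertices of $G$. A sequence $\{W_n\}_{n\geq 1}$ of sets of vertices determines the \emph{burning sets}
\begin{equation}\label{eq:spread}
X_n=B_G(X_{n-1},1)\setminus(W_1\cup\cdots\cup W_n),\qquad n\geq1.
\end{equation}
It is an \emph{$\{f_n\}$-strategy for $X_0$} if $|W_n|\leq f_n$ and $W_n\cap X_{n-1}=\emptyset$ for all $n\geq1$. The strategy \emph{contains} $X_0$ if the sequence $\{X_n\}$ is eventually constant. The graph $G$ has the \emph{$\{f_n\}$-containment property} if every finite set $X_0$ is contained by some $\{f_n\}$-strategy.
\end{definition}

Under any strategy, $X_{n-1}$ is disjoint from $W_1\cup\cdots\cup W_n$, so $X_{n-1}\subseteq X_n$. Each $X_n$ is finite because $G$ is locally finite. Hence a strategy contains the fire exactly when $\bigcup_n X_n$ is finite.

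\begin{definition}
For non-decreasing sequences, write $\{f_n\}\preccurlyeq\{b_n\}$ if there is a positive integer $C$ with $f_n\leq Cb_{Cn+C}+C$ for all $n\geq C$. The sequences are \emph{asymptotically equivalent} if this relation holds in both directions.
\end{definition}

\begin{definition}\label{def:qi}
A map $\psi\colon H\to G$ is a \emph{quasi-isometric embedding} if there are $\lambda\geq1$ and $\epsilon\geq0$ such that
\begin{equation}\label{eq:qi}
\tfrac1\lambda\dist_H(h,h')-\epsilon\leq\dist_G(\psi h,\psi h')\leq\lambda\dist_H(h,h')+\epsilon
\end{equation}
for all vertices $h,h'$ of $H$. It is a \emph{quasi-isometry} if, in addition, every vertex of $G$ is within some fixed distance $\kappa$ of its image. Two graphs are \emph{quasi-isometric} if there is a quasi-isometry between them.
\end{definition}

\begin{remark}\label{rem:symmetric}
It is standard~\cite[Page 138]{BrHa99} that each of two quasi-isometric graphs embeds quasi-isometrically in the other. Indeed, given a quasi-isometry $\phi\colon G\to H$, choose $\psi h$ so that $\dist_H(\phi\psi h,h)\leq\kappa$. Then $\phi\psi$ changes distances by at most $2\kappa$, so the inequalities~\eqref{eq:qi} for $\phi$ give those for $\psi$, with a larger $\epsilon$.
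\end{remark}

\section{Quasi-isometry invariance of the containment property}\label{sec:qi}

\begin{definition}\label{def:regular}
Let $c$ and $M$ be positive integers. A map $\psi\colon H\to G$ is \emph{$(c,M)$-regular} if
\begin{enumerate}
\item[(R1)] $\dist_G(\psi h,\psi h')\leq c$ whenever $h$ and $h'$ are adjacent in $H$, and
\item[(R2)] for each vertex $g$ of $G$, at most $M$ vertices $h$ of $H$ satisfy $\dist_G(\psi h,g)<c$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:regular}
Let $\psi\colon H\to G$ be a $(c,M)$-regular map. If $G$ has the $\{f_n\}$-containment property, then $H$ has the $\{b_n\}$-containment property, where
\begin{equation}\label{eq:bn}
b_n=M\left(f_{c(n-1)+1}+\cdots+f_{cn}\right).
\end{equation}
\end{theorem}

\begin{proof}
Let $Y_0$ be a finite set of vertices of $H$. Choose an $\{f_n\}$-strategy $\{W_n\}$ that contains $X_0=\psi(Y_0)$ in $G$, and let $X_n$ be its burning sets. For $n\geq1$, let $P_n$ be the set of vertices $h$ of $H$ such that $\psi h$ is at distance less than $c$ from a vertex of $W_{c(n-1)+1}\cup\cdots\cup W_{cn}$. By (R2), $|P_n|\leq b_n$. On turn $n$, protect the vertices of $P_n$ that are not burning:
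\[
Q_n=P_n\setminus Y_{n-1},\qquad Y_n=B_H(Y_{n-1},1)\setminus(Q_1\cup\cdots\cup Q_n).
\]
Then $\{Q_n\}$ is a $\{b_n\}$-strategy for $Y_0$ with burning sets $Y_n$. We prove by induction that
\begin{equation}\label{eq:compare}
\psi(Y_n)\subseteq X_{cn}\qquad\text{for all } n\geq0.
\end{equation}

The case $n=0$ is the definition of $X_0$. Let $n\geq 1$. Since $\psi(Y_{n-1})\subseteq X_{c(n-1)}\subseteq X_{cn}$, we need only consider a vertex $h\in Y_n\setminus Y_{n-1}$. For each $k\leq n$, this vertex lies in neither $Q_k$ nor $Y_{k-1}$, and so it does not lie in $P_k$. In other words,
\begin{equation}\label{eq:clear}
\text{no vertex at distance less than $c$ from $\psi h$ lies in $W_1\cup\cdots\cup W_{cn}$.}
\end{equation}
Now $h$ has a neighbor $h'\in Y_{n-1}$. Let $v_0,\ldots,v_\ell$ be a shortest path from $\psi h'$ to $\psi h$, so that $\ell\leq c$ by (R1). The induction hypothesis gives $v_0\in X_{c(n-1)}$, and by~\eqref{eq:clear} none of $v_1,\ldots,v_\ell$ is protected during the first $cn$ turns. The fire therefore runs along the path: by~\eqref{eq:spread}, $v_i\in X_{c(n-1)+i}$ for each $i\leq\ell$. Thus $\psi h=v_\ell\in X_{cn}$, which proves~\eqref{eq:compare}.

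The set $\bigcup_nX_n$ is finite, and $\psi$ has finite fibers by (R2). Hence~\eqref{eq:compare} shows that $\bigcup_nY_n$ is finite, so $\{Q_n\}$ contains $Y_0$.
\end{proof}

It remains to check that a quasi-isometry is regular and to estimate $b_n$. This gives Theorem~\ref{thmi:qi}, with no bound required on the degrees of $G$.

\begin{theorem}\label{thm:qi}
Let $H$ be a graph of bounded degree that is quasi-isometric to $G$, or more generally that admits a quasi-isometric embedding into $G$.
\begin{enumerate}
\item If $G$ has the $\{f_n\}$-containment property and $\{f_n\}$ is non-decreasing, then $H$ has the $\{b_n\}$-containment property for a non-decreasing sequence $\{b_n\}$ asymptotically equivalent to $\{f_n\}$.
\item If $G$ has the $O(n^d)$-containment property, where $d\geq0$, then so does $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Remark~\ref{rem:symmetric}, there is a map $\psi\colon H\to G$ satisfying~\eqref{eq:qi}. The upper bound in~\eqref{eq:qi} gives (R1) with $c=\lceil\lambda+\epsilon\rceil$. By the lower bound, two vertices whose images are within distance $c$ of the same vertex of $G$ are at distance at most $\lambda(2c+\epsilon)$. Since $H$ has bounded degree, its balls of this radius have at most $M$ vertices for some $M$, which gives (R2). So Theorem~\ref{thm:regular} applies, with $b_n$ as in~\eqref{eq:bn}.

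If $\{f_n\}$ is non-decreasing, then so is $\{b_n\}$, and $f_n\leq b_n\leq Mc\,f_{cn}$. This proves~(1). If $f_n\leq Kn^d$ for all $n$, then $b_n\leq MKc^{d+1}n^d$. This proves~(2).
\end{proof}

\begin{remark}
The inclusion of a subgraph is $(1,1)$-regular, and then $b_n=f_n$. So Theorem~\ref{thm:regular} also includes the fact that the $\{f_n\}$-containment property passes to subgraphs~\cite[Proposition 1.9]{DMT17}.
\end{remark}

The degree bound on $H$ cannot be dropped from Theorem~\ref{thm:qi}.

\begin{example}
Take disjoint sets $L_0,L_1,\ldots$ with $|L_i|=2^i$, and form a graph $H$ by joining every vertex of $L_i$ to every vertex of $L_{i+1}$. Collapsing each $L_i$ to a point is a quasi-isometry from $H$ onto a ray, where one protected vertex contains any fire. On the other hand, if $\{f_n\}$ is $O(n^d)$, there is an $m$ with $2^{m+n}>f_1+\cdots+f_n$ for all $n\geq1$. Start a fire at $L_m$. Whatever the strategy, $L_{m+n}$ has an unprotected vertex after turn $n$, so by induction it has a burning vertex after turn $n$. Hence $H$ does not have the $O(n^d)$-containment property for any $d$.
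\end{example}

\section{Containment for groups and their subgroups}\label{sec:groups}

For a group $\Gamma$ with a finite generating set $\mathcal A$, let $\mathcal C(\Gamma,\mathcal A)$ be its undirected Cayley graph. The following statement can also be obtained from~\cite{DMT17}, by combining quasi-isometry invariance with passage to subgraphs.

\begin{corollary}\label{cor:groups}
Let $\Delta\leq\Gamma$ be groups with finite generating sets $\mathcal B$ and $\mathcal A$, respectively. If $\mathcal C(\Gamma,\mathcal A)$ has the $O(n^d)$-containment property, then so does $\mathcal C(\Delta,\mathcal B)$. In particular, the property does not depend on the generating set.
\end{corollary}

\begin{proof}
Let $c\geq1$ be an integer bounding the word lengths of the elements of $\mathcal B$ with respect to $\mathcal A$. Let $M$ be the number of vertices in a ball of radius $c-1$ in $\mathcal C(\Gamma,\mathcal A)$. The inclusion of $\Delta$ in $\Gamma$ is $(c,M)$-regular, so Theorem~\ref{thm:regular} applies, and the sequence~\eqref{eq:bn} is $O(n^d)$ whenever $\{f_n\}$ is.
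\end{proof}

\end{document}
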